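\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\lir}{\chi'_{\mathrm{irr}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Locally irregular decompositions with two colours]{Locally irregular
decompositions with two colours in the absence of large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C15; Secondary 05C70, 05D40}
\keywords{locally irregular graph, edge-decomposition, locally irregular
chromatic index, clique}

\begin{document}

\begin{abstract}
  A graph is \emph{locally irregular} if none of its edges joins two vertices
  of the same degree. Every graph of large minimum degree decomposes into three
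  locally irregular graphs, and complete graphs need three. We prove that, for
  minimum degree $\delta\ge C(\eps)\log\Delta$, two are enough unless, for
  some~$d$, more than $(1-\eps)d$ vertices of degree~$d$ form a clique. With no
  condition on the maximum degree~$\Delta$, two are enough for $K_r$-free
  graphs of large minimum degree and for bipartite graphs of minimum degree at
  least~$78$.
\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs. Such a graph is \emph{locally irregular} if
no edge has two ends of equal degree. An edge-colouring is locally irregular if
each of its colour classes is, and a graph~$G$ having such a colouring is
\emph{decomposable}. In that case $\lir(G)$ denotes the smallest possible number
of colours. Baudon, Bensmail, Przyby{\l}o, and Wo\'zniak~\cite{BaBePrWo15}
introduced this parameter and conjectured that it never exceeds~$3$. Sedlar and
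\v{S}krekovski~\cite{SeSk21,SeSk22} found one exception, the \emph{bow-tie},
and amended the statement accordingly.

\begin{conjecture}\label{conj:main}
  Apart from the bow-tie, every connected decomposable graph~$G$ satisfies
  $\lir(G)\le3$.
\end{conjecture}

The first constant bound, $328$, is due to Bensmail, Merker, and
Thomassen~\cite{BeMeTh17}. It was lowered to~$220$ by Lu\v{z}ar, Przyby{\l}o,
and Sot\'ak~\cite{LuPrSo18}, and recently to~$18$ by Lintzmayer, Mota,
Sambinelli, and dos Santos~\cite{LiMoSaSa26}. Przyby{\l}o~\cite{Pr16} confirmed
Conjecture~\ref{conj:main} for minimum degree at least~$10^{10}$. Three colours
are necessary in his theorem: in any red--blue colouring of a complete graph,
some two vertices have the same red degree, and hence also the same blue degree.

Much less is known about when two colours suffice. The decision problem is
NP-complete~\cite{BaBeSo15}, and the positive results known to us concern
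special classes. They include many trees~\cite{BaBeSo15} and split
graphs~\cite{LiMoSa21}, several families of snarks~\cite{BoLo26}, regular
bipartite graphs of degree at least~$3$~\cite{BaBePrWo15}, regular graphs~$G$ of
degree at least $12\chi(G)$~\cite{AdDaRe08}, and $16$-edge-connected bipartite
graphs~\cite{BeMeTh17}. Our main result shows that, for graphs of large minimum
degree in which no vertex has a neighbour of exponentially larger degree, the
example above is essentially the only reason for a third colour.

\begin{theorem}\label{thm:main}
  For every $\eps\in(0,1)$ there is a constant~$C$ with the following property.
  Let~$G$ be a graph of minimum degree at least~$C$ in which
  $d(v)\ge C\log d(u)$ whenever $u$ and~$v$ are adjacent. Suppose that, for
  every~$d$, each clique formed by vertices of degree~$d$ has at most
  $(1-\eps)d$ vertices. Then $\lir(G)\le2$.
\end{theorem}

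The condition on adjacent vertices holds, for example, if
$\delta(G)\ge C\log\Delta(G)$. The conclusion is optimal unless~$G$ is itself
locally irregular. The clique condition is asymptotically optimal, as $K_{d+1}$
shows that $(1-\eps)d$ cannot be replaced by~$d+1$. Theorem~\ref{thm:main} also
determines the typical value of the parameter.

\begin{corollary}\label{cor:random}
  For fixed $p\in(0,1)$, the random graph $G(n,p)$ satisfies
  $\lir(G(n,p))=2$ with probability tending to~$1$ as $n\to\infty$.
\end{corollary}

If the degrees are large compared with the chromatic number, even locally, then
no relation between the degrees of adjacent vertices is needed.

\begin{theorem}\label{thm:chromatic}
  If~$G$ has a proper colouring $c\colon V(G)\to\{1,2,\ldots\}$ with
  $d(v)\ge5000\,c(v)$ for every vertex~$v$, then $\lir(G)\le2$.
\end{theorem}

\begin{corollary}\label{cor:clique-free}
  For every~$r$ there is~$\delta_r$ such that every $K_r$-free graph~$G$ of
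  minimum degree at least~$\delta_r$ satisfies $\lir(G)\le2$.
\end{corollary}

Bensmail, Merker, and Thomassen~\cite[Section~5]{BeMeTh17} asked whether a
bipartite graph of minimum degree at least~$3$ can need more than two colours.
We do not settle this question, but we show that a constant minimum degree
suffices for two colours, with no assumption on connectivity.

\begin{theorem}\label{thm:bipartite}
  Every bipartite graph~$G$ of minimum degree at least~$78$ satisfies
  $\lir(G)\le2$.
\end{theorem}

All these results go below the conjectured bound, but they require large
degrees. They do not resolve Conjecture~\ref{conj:main} in general, nor do they
improve the universal bound of~\cite{LiMoSaSa26}.

\subsection*{Overview of the proof}
We prescribe the red degree, and thereby the blue degree, of almost every
vertex. An edge whose ends have different degrees in~$G$ is then safe in at
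least one colour. So the prescribed values have to form a proper colouring only
within each degree class, provided that few edges at each vertex have their
colour forced.

Give each vertex a random \emph{level}, which fixes its red degree up to a small
error (Lemma~\ref{lem:levels}). The randomness keeps the forced edges rare.
Since the levels are evenly spread in each neighbourhood, the intended degrees
are also attained approximately by an explicit fractional colouring. Certain
pairs of non-adjacent vertices are kept on a common level, so that each level
inherits the clique condition (Lemma~\ref{lem:pairs}). A theorem of Reed then
provides the prescribed values, with a positive proportion of the integers to
spare. The edges to a small random set~$U$ correct all errors outside~$U$.
Finally, the edges inside~$U$ move the degrees of its vertices onto the spare
integers.

Several ingredients have precedents. Making an edge heavy when the random labels
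of its ends have a large sum goes back to Frieze, Gould, Karo\'nski, and
Pfender~\cite{FrGoKaPf02}. Przyby{\l}o~\cite{Pr22} combined a rule of this kind
with a small correcting set in his work on the 1--2--3 Conjecture. The use of
Lemma~\ref{lem:windows} with residue classes comes
from~\cite{AdDaRe08}, and was applied to locally irregular decompositions
in~\cite{BaBePrWo15,Pr16}.

\section{Subgraphs with prescribed degrees}

We write $N(v)$ and $d(v)$ for the neighbourhood and degree of~$v$, and $d(v,Y)$
for the number of its neighbours in a set~$Y$. If~$w$ is a function on the
edges, then $w(v,Y)$ is its sum over the edges from~$v$ to~$Y$, and $w(v)$ is
its sum over all edges at~$v$. We put $[k]:=\{1,\ldots,k\}$, and
$d-S:=\{d-x\colon x\in S\}$ for a set~$S$ of integers. Logarithms are natural.
Colour~$1$ is called red and colour~$2$ blue.

The first tool is a special case of a theorem of Addario-Berry, Dalal, and
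Reed~\cite{AdDaRe08}.

\begin{lemma}\label{lem:windows}
  Let~$G$ be a graph without isolated vertices. For each vertex~$v$, let
  $a_v\in[d(v)/3,d(v)/2]$ and $b_v\in[d(v)/2,2d(v)/3]$ be integers. Then~$G$
  has a spanning subgraph~$H$ with $d_H(v)\in\{a_v,a_v+1,b_v,b_v+1\}$ for
  every~$v$.
\end{lemma}

The second is standard. Its first part is an instance of the argument of Beck
and Fiala~\cite{BeFi81}.

\begin{lemma}\label{lem:rounding}
  Let~$G$ be a graph and let $w\colon E(G)\to[0,1]$.
  \begin{enumerate}
    \renewcommand{\theenumi}{\roman{enumi}}
    \item Some spanning subgraph~$H$ satisfies $|d_H(v)-w(v)|\le2$ for
    every~$v$.
    \item If~$G$ is bipartite, then some spanning subgraph~$H$ satisfies
    $\lfloor w(v)\rfloor\le d_H(v)\le\lceil w(v)\rceil$ for every~$v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Call an edge fractional if its weight lies in $(0,1)$. Suppose that exactly
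  $k\ge1$ vertices meet three or more fractional edges. Together they meet at
  least $3k/2>k$ such edges, so there is a nonzero perturbation of the
  fractional weights that preserves the sums at these~$k$ vertices. Follow it
  until one more weight becomes $0$ or~$1$. Repeat while possible, and then
  round the remaining weights arbitrarily. The sum at a vertex starts to change
  only when at most two fractional edges remain there. This proves~(i).

  In~(ii), the required inequalities, together with $0\le x_e\le1$, define a
  polytope containing~$w$. Its vertices are integral, because the incidence
  matrix of a bipartite graph is totally unimodular.
\end{proof}

\section{Chromatic conditions}

\subsection{A local chromatic condition}

We separate the red degrees of all adjacent vertices, and the blue degrees of
most of them. The remaining edges are simply coloured red.

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
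  For each $i\ge10$, cut $[2^i,2^{i+1})$ into $512$ half-open \emph{segments}
  of length $2^{i-9}$. Split the integers of each segment into consecutive
  pairs, numbered $1,\ldots,2^{i-10}$. Let~$Y_j$ be the union of all pairs
  numbered~$j$. The sets~$Y_j$ are pairwise disjoint.

  Let~$v$ be a vertex of degree~$d$, and consider the intervals
  \[
    I^-:=[5d/12,d/2]\qquad\text{and}\qquad I^+:=[7d/12,2d/3]\,.
  \]
  As $d\ge5000$, both are covered by segments. A segment of $[2^i,2^{i+1})$
  meeting one of them has $5d/24<2^i\le2d/3$. Its length is therefore at most
  $d/768$, and it has a pair numbered~$c(v)$, since $2^{i-10}>d/5000\ge c(v)$.
  Each of $I^-,I^+$ has length $d/12$, and so contains at least~$32$ whole
  segments. Hence there are~$32$ pairwise disjoint subsets of~$Y_{c(v)}$, each
  the union of a pair in~$I^-$ and a pair in~$I^+$. Call them the
  \emph{options} of~$v$.

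  Given an option~$S(v)$ for every vertex, say that an edge~$uv$ \emph{clashes}
  if $d(u)-S(u)$ and $d(v)-S(v)$ intersect. Choose the options so that the
  set~$F$ of clashing edges is as small as possible, and let~$f(v)$ be the
  number of edges of~$F$ at~$v$. With the other choices fixed, each edge at~$v$
  clashes for at most four options of~$v$. By averaging and minimality,
  $f(v)\le4d(v)/32=d(v)/8$.

  Write $S(v)=\{x,x+1,y,y+1\}$ with $x\in I^-$ and $y\in I^+$, and put
  $a_v:=x-f(v)$ and $b_v:=y-f(v)$. The bound on~$f(v)$ gives
  \[
    \frac{d(v)-f(v)}3\le a_v\le\frac{d(v)-f(v)}2\le b_v
      \le\frac{2(d(v)-f(v))}3\,.
  \]
  Apply Lemma~\ref{lem:windows} to $G-F$. Colour~$F$ and the resulting subgraph
  red, and all other edges blue. The red degree of each~$v$ lies in
  $S(v)\subseteq Y_{c(v)}$, so adjacent vertices have distinct red degrees. Its
  blue degree lies in $d(v)-S(v)$, and no blue edge clashes. Thus both colour
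  classes are locally irregular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique-free}]
  By a theorem of Johansson (see Molloy~\cite{Mo19}), for fixed~$r$ the
  $K_r$-free graphs of maximum degree at most~$D$ have chromatic number $o(D)$
  as $D\to\infty$. Hence there is~$i_0$, depending only on~$r$, such that for
  $i\ge i_0$ the vertices of~$G$ with degree in $[2^i,2^{i+1})$ can be properly
  coloured with at most $2^i/10^4$ colours. Put $\delta_r:=2^{i_0}$. Use
  disjoint sets of colours for different~$i$, numbered consecutively in
  increasing order of~$i$. A vertex~$v$ with degree in $[2^i,2^{i+1})$ receives
  a colour smaller than $2^{i+1}/10^4\le d(v)/5000$, and
  Theorem~\ref{thm:chromatic} applies.
\end{proof}

\subsection{The bipartite case}

Here we can separate both degrees along every edge, by using a coarse periodic
set for red and a fine one for blue. The same device will be used in
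Section~\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
  Let $A,B$ be a bipartition of~$G$. Call an integer~$x$ \emph{suitable} for a
  vertex~$v$ if
  \begin{align*}
    x\bmod10&\in\{0,1,2,3\}\quad\text{and}\quad d(v)-x\equiv1\pmod4
      &&\text{when }v\in A\,,\\
    x\bmod10&\in\{5,6,7,8\}\quad\text{and}\quad d(v)-x\equiv3\pmod4
      &&\text{when }v\in B\,.
  \end{align*}
  Among any~$13$ consecutive integers, some four consecutive ones satisfy the
  first condition, and one of those four satisfies the second. As
  $d(v)/6\ge13$, we can choose suitable integers $a_v,b_v$ as required in
  Lemma~\ref{lem:windows}. Colour the resulting subgraph red and the remaining
  edges blue. Modulo~$10$, the red degrees lie in $\{0,\ldots,4\}$ on~$A$ and in
  $\{5,\ldots,9\}$ on~$B$. Modulo~$4$, the blue degrees lie in $\{0,1\}$ on~$A$
  and in $\{2,3\}$ on~$B$. The colouring is therefore locally irregular.
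\end{proof}

\section{Graphs without large cliques}

We use the following theorem of Reed~\cite{Re98}; see also King and
Reed~\cite{KiRe16}.

\begin{theorem}\label{thm:reed}
  There is an absolute constant $\kappa\in(0,1)$ such that every graph~$H$
  satisfies
  $\chi(H)\le\lceil(1-\kappa)(\Delta(H)+1)+\kappa\,\omega(H)\rceil$.
\end{theorem}

Fix $\eps\in(0,1)$ and define
\begin{gather*}
  \zeta:=\frac{\eps}{22}\,,\qquad
  \theta:=\frac{\kappa\zeta}{20}\,,\qquad
  m:=\Bigl\lceil\frac4\theta\Bigr\rceil\,,\\
  \eta:=\frac{\theta}{10^4m^2}\,,\qquad
  K:=\Bigl\lceil\frac{30}{\eta^2}\Bigr\rceil\,,\qquad
  \xi:=\frac1{K^3}\,.
\end{gather*}
Let~$C$ be sufficiently large in terms of these constants. For the rest of the
section, except in the proof of Corollary~\ref{cor:random}, $G$ satisfies the
hypotheses of Theorem~\ref{thm:main}. In particular, all its degrees are large.

\subsection{Pairing non-adjacent vertices}

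Let $N^=(v)$ be the set of neighbours of~$v$ whose degree equals~$d(v)$.
Call~$v$ \emph{dense} if $N^=(v)$ spans more than $(1-\zeta)d(v)^2/2$ edges.

A small random subset of a dense neighbourhood may be much closer to a clique
than the neighbourhood itself. To prevent this, we tie together some pairs of
non-adjacent vertices, much as one gives them a common colour in proofs of
Theorem~\ref{thm:reed}.

\begin{lemma}\label{lem:pairs}
  There is a family~$\mathcal P$ of disjoint pairs of non-adjacent vertices such
  that, for every dense vertex~$v$, at least $\eps d(v)/4$ pairs
  of~$\mathcal P$ lie inside $N^=(v)$.
\end{lemma}
\begin{proof}
  Call two distinct vertices \emph{similar} if they are non-adjacent, have the
  same degree~$d$, and have at least $3d/4$ common neighbours.
  Let~$\mathcal P$ be a maximal family of disjoint similar pairs.

  Let~$v$ be dense, and put $d:=d(v)$ and $N:=N^=(v)$. The degrees of the
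  vertices of~$N$ sum to $|N|d\le d^2$, and the edges inside~$N$ contribute more
  than $(1-\zeta)d^2$ to this sum. Hence $|N|>(1-\zeta)d$, and fewer than
  $\zeta d^2$ edges leave~$N$. Let~$N'$ consist of the vertices of~$N$ with at
  most $d/8$ neighbours outside~$N$. Then $|N'|\ge(1-9\zeta)d$.

  Any two vertices of~$N'$ have at least $3d/4$ common neighbours in~$N$. By
  maximality, the vertices of~$N'$ not covered by~$\mathcal P$ form a clique, so
  there are at most $(1-\eps)d$ of them. The partner of a covered vertex
  of~$N'$ has at least $3d/4-d/8>d/2$ neighbours in~$N$. Thus at most
  $2\zeta d$ of these partners lie outside~$N$. It follows that at least
  $(\eps-11\zeta)d=\eps d/2$ vertices of~$N'$ have their partner in~$N$.
\end{proof}

\subsection{Random levels}

For $i\in[K]$, put
\[
  p_i:=\frac12+(1-\theta)\,\frac{2i-K-1}{2K}\,.
\]
These numbers lie in $[\theta/2,1-\theta/2]$ and satisfy $1-p_i=p_{K+1-i}$.
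Consecutive ones differ by $(1-\theta)/K\ge1/(2K)$, so
\begin{equation}\label{eq:spacing}
  \text{an interval of length $\ell$ contains at most $2K\ell+1$ of the $p_i$.}
\end{equation}
Given a \emph{level map} $\lambda\colon V(G)\to[K]$, write
$V_i:=\lambda^{-1}(i)$ and
\[
  \mu_1(v):=p_{\lambda(v)}\,d(v)\,,\qquad
  \mu_2(v):=d(v)-\mu_1(v)=p_{K+1-\lambda(v)}\,d(v)\,.
\]
The degree of~$v$ in colour~$s$ will be close to $\mu_s(v)$.

\begin{lemma}\label{lem:levels}
  There are a level map~$\lambda$ and a set $U\subseteq V(G)$ such that the
  following hold for every vertex~$v$, every $i\in[K]$ and every
  $s\in\{1,2\}$, where $d:=d(v)$.
  \begin{enumerate}
    \renewcommand{\theenumi}{P\arabic{enumi}}
    \item\label{P:even} $|d(v,V_i)-d/K|\le\xi d$.
    \item\label{P:U} $\eta d/2\le d(v,U)\le2\eta d$.
    \item\label{P:clique} Every clique in $N^=(v)\cap V_i$ has at most
    $(1-\zeta/4)d/K+1$ vertices.
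    \item\label{P:ties} For each integer $t\in[0,d]$, at most $6d/K$ vertices
    $u\in N(v)$ satisfy $|\mu_s(u)-t|\le d(u)/K$.
    \item\label{P:rivals} At most $82\eta^2d/\theta$ vertices $u\in N(v)\cap U$
    satisfy $|\mu_s(u)-p_id|\le20\eta\,d(u)/\theta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Partition $V(G)$ into \emph{cells}: the pairs of the family~$\mathcal P$ from
  Lemma~\ref{lem:pairs}, and singletons. Give each cell a uniformly random
  level, shared by its vertices, and put each vertex in~$U$ with
  probability~$\eta$. All these choices are independent.

  Fix a vertex~$v$ of degree~$d$, and consider the following random variables.
  First take the counts in \eqref{P:even}, \eqref{P:U}, \eqref{P:ties}
  and~\eqref{P:rivals}, for all $i,s,t$. The first two kinds have means $d/K$
  and~$\eta d$. Each ratio $\mu_s(u)/d(u)$ is uniform on $\{p_1,\ldots,p_K\}$,
  so by~\eqref{eq:spacing} the other two have means at most
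  \[
    \frac{5d}K\qquad\text{and}\qquad
    \eta d\Bigl(\frac{80\eta}\theta+\frac1K\Bigr)\le\frac{81\eta^2d}\theta\,.
  \]
  Next, take one further variable~$Z_i$ for each $i\in[K]$. If~$v$ is dense,
  $Z_i$ is the number of pairs of~$\mathcal P$ inside $N^=(v)\cap V_i$, and its
  mean is at least $\eps d/(4K)$. Otherwise, $Z_i$ is the number of edges inside
  $N^=(v)\cap V_i$, divided by~$d$. The ends of an edge lie in different cells,
  so in this case its mean is at most $(1-\zeta)d/(2K^2)$.

  Let~$B_v$ be the event that one of these $4K+2d+3$ variables differs from its
  mean by more than~$\xi d$. If~$B_v$ does not occur, then \eqref{P:even},
  \eqref{P:U}, \eqref{P:ties} and~\eqref{P:rivals} clearly hold at~$v$. To
  check~\eqref{P:clique}, consider a clique of order $q\ge1$ in
  $N^=(v)\cap V_i$. If~$v$ is dense, the clique misses a vertex of every pair
  counted by~$Z_i$, so
  \[
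    q\le d(v,V_i)-Z_i\le\Bigl(1-\frac\eps4+\frac2{K^2}\Bigr)\frac dK
      \le\Bigl(1-\frac\zeta4\Bigr)\frac dK\,.
  \]
  Otherwise,
  \[
    (q-1)^2\le2dZ_i\le\Bigl(1-\zeta+\frac2K\Bigr)\frac{d^2}{K^2}
      \le\Bigl(1-\frac\zeta4\Bigr)^2\frac{d^2}{K^2}\,.
  \]

  It remains to avoid all the events~$B_v$. Each variable above is determined by
  at most~$2d$ independent choices: the levels of the cells meeting~$N(v)$, and
  whether each neighbour of~$v$ lies in~$U$. Altering one choice changes it by
  at most~$2$. Put $x_v:=\exp(-\xi^2d(v)/16)$. By McDiarmid's
  inequality~\cite{Mc89}, and since $d\ge C$,
  \[
    \mathbb P(B_v)\le2(4K+2d+3)\exp(-\xi^2d/4)\le x_v^2\,.
  \]
  Let~$D_v$ be the union of the cells meeting~$N(v)$, so that $|D_v|\le2d$.
  Let~$\Gamma_v$ be the set of vertices with a neighbour in~$D_v$. Then~$B_v$ is
  mutually independent of the events~$B_z$ with $z\notin\Gamma_v$. We may assume
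  that $C\ge48/\xi^2$. The hypothesis on adjacent vertices then gives
  $x_z\le d(u)^{-3}$ whenever $z\in N(u)$, and therefore
  \[
    \sum_{z\in\Gamma_v}x_z\le\sum_{u\in D_v}\frac1{d(u)^2}\le\frac{2d}{C^2}\,.
  \]
  As every~$x_z$ is at most $1/2$, we obtain
  $\prod_{z\in\Gamma_v}(1-x_z)\ge\exp(-4d/C^2)\ge x_v$. Thus
  $\mathbb P(B_v)\le x_v\prod_{z\in\Gamma_v}(1-x_z)$. By the general form of the
  Lov\'asz Local Lemma~\cite[Lemma~5.1.1]{AlSp16}, with positive probability
  no~$B_v$ occurs.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

Fix $\lambda$ and~$U$ as in Lemma~\ref{lem:levels}, and put
$W:=V(G)\setminus U$. We reserve the sets
\[
  R_1:=\{x\in\mathbb Z\colon x\bmod m^2<2m\}\qquad\text{and}\qquad
  R_2:=\{x\in\mathbb Z\colon x\bmod m<2\}
\]
for the red and blue degrees of the vertices of~$U$. The next lemma chooses the
degrees on~$W$.

\begin{lemma}\label{lem:targets}
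  There are non-negative integers $t_1(v),t_2(v)$ with $t_1(v)+t_2(v)=d(v)$, for
  $v\in W$, such that
  \begin{enumerate}
    \renewcommand{\theenumi}{T\arabic{enumi}}
    \item\label{T:near} $|t_s(v)-\mu_s(v)|\le d(v)/K$ and $t_s(v)\notin R_s$ for
    $s\in\{1,2\}$;
    \item\label{T:proper} $t_1(u)\neq t_1(v)$ whenever $u,v\in W$ are adjacent
    and $d(u)=d(v)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Fix a degree~$d$ of~$G$. For $i\in[K]$, let~$I_i$ be the left-closed,
  right-open interval of length $\ell:=(1-\theta)d/K$ centred at~$p_id$. These
  intervals are pairwise disjoint and lie in $[0,d]$. Call an integer~$t$
  \emph{available} if $t\notin R_1$ and $d-t\notin R_2$. In~$I_i$, the first
  condition excludes at most $2\ell/m+4m$ integers and the second at most
  $2\ell/m+4$. As $4/m\le\theta$, the number of available integers in~$I_i$ is
  at least
  \[
    (1-\theta)\ell-4m-5\ge(1-3\theta)\frac dK\,.
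  \]

  Let~$G_i$ be the subgraph induced by the vertices of $W\cap V_i$ that have
  degree~$d$ in~$G$. By \eqref{P:even} and~\eqref{P:clique},
  \[
    \Delta(G_i)\le\Bigl(1+\frac1{K^2}\Bigr)\frac dK
    \qquad\text{and}\qquad
    \omega(G_i)\le\Bigl(1-\frac\zeta4\Bigr)\frac dK+2\,.
  \]
  Since $\kappa\zeta/4=5\theta$, Theorem~\ref{thm:reed} gives
  \[
    \chi(G_i)\le\Bigl(1-5\theta+\frac1{K^2}\Bigr)\frac dK+3
      \le(1-3\theta)\frac dK\,.
  \]
  Define~$t_1$ on~$G_i$ to be a proper colouring by available integers of~$I_i$,
  and put $t_2:=d-t_1$. Doing this for all $d$ and~$i$ gives \eqref{T:near}
  and~\eqref{T:proper}.
\end{proof}

We now attain these values exactly, without using the edges inside~$U$.

\begin{lemma}\label{lem:realise}
  The edges with at least one end in~$W$ can be coloured red and blue so that
  \begin{enumerate}
    \renewcommand{\theenumi}{\alph{enumi}}
    \item\label{R:exact} every $v\in W$ meets exactly $t_s(v)$ edges of
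    colour~$s$, for $s\in\{1,2\}$;
    \item\label{R:safe} every edge $uv$ of $G[W]$ with colour~$s$ satisfies
    $t_s(u)\neq t_s(v)$;
    \item\label{R:near} if $u\in U$ meets $r(u)$ red edges, then
    $|x-\mu_1(u)|\le4\eta\,d(u)$ for all $x\in[r(u),r(u)+d(u,U)]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Give each edge~$uv$ of~$G$ the weight
  \[
    w(uv):=\frac12+\frac{1-\theta}2\,\sgn\bigl(\lambda(u)+\lambda(v)-K-1\bigr)
      \in\Bigl[\frac\theta2,1-\frac\theta2\Bigr]\,,
  \]
  where $\sgn(0)=0$. If $\lambda(v)=i$, the sign is positive for $i-1$ values
  of~$\lambda(u)$ and negative for $K-i$ values. The average of the weight over
  the~$K$ values of~$\lambda(u)$ is therefore~$p_i$. By~\eqref{P:even}, every
  vertex~$v$ satisfies
  \begin{equation}\label{eq:fractional}
    |w(v)-\mu_1(v)|\le K\xi\,d(v)\le d(v)/K\,.
  \end{equation}

  We first colour $G[W]$. Call one of its edges~$uv$ \emph{tied in colour~$s$}
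  if $t_s(u)=t_s(v)$. An edge tied in both colours would have $d(u)=d(v)$ and
  $t_1(u)=t_1(v)$, contrary to~\eqref{T:proper}. Give each tied edge the colour
  in which it is not tied. This ensures~\eqref{R:safe}.

  If~$uv$ is tied in colour~$s$, then $|\mu_s(u)-t_s(v)|\le d(u)/K$
  by~\eqref{T:near}. Hence, by~\eqref{P:ties}, each $v\in W$ meets at most
  $12d(v)/K$ tied edges. Apply part~(i) of Lemma~\ref{lem:rounding} to the other
  edges of $G[W]$, with the weights~$w$. Colour those in the resulting subgraph
  red and the rest blue. The number of red edges at $v\in W$ now differs from
  $w(v,W)$ by at most $12d(v)/K+2$. Let~$g(v)$ be $t_1(v)$ minus this number. By
  \eqref{T:near} and~\eqref{eq:fractional},
  \[
    |g(v)-w(v,U)|\le\frac{14d(v)}K+2\le\frac{15d(v)}K\,.
  \]

  For each edge~$vu$ with $v\in W$ and $u\in U$, define
  \[
    w'(vu):=w(vu)+\frac{g(v)-w(v,U)}{d(v,U)}\,.
  \]
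  By~\eqref{P:U}, we have $|w'(vu)-w(vu)|\le30/(\eta K)\le\eta\le\theta/2$, so
  $w'(vu)\in[0,1]$. Moreover, $w'(v,U)$ is the integer~$g(v)$. Apply part~(ii)
  of Lemma~\ref{lem:rounding} to the bipartite graph between $W$ and~$U$, with
  the weights~$w'$. Colour the resulting subgraph red and the other edges of
  this bipartite graph blue. Every $v\in W$ gains exactly~$g(v)$ red edges,
  which proves~\eqref{R:exact}.

  Finally, let $u\in U$. We have $|r(u)-w(u,W)|\le\eta d(u)+1$ and
  $0\le w(u,U)\le d(u,U)$. Thus every $x\in[r(u),r(u)+d(u,U)]$ satisfies
  $|x-w(u)|\le\eta d(u)+1+d(u,U)$. Together with \eqref{P:U}
  and~\eqref{eq:fractional}, this gives
  $|x-\mu_1(u)|\le(3\eta+1/K)d(u)+1\le4\eta d(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Start with the colouring from Lemma~\ref{lem:realise}. For $u\in U$, put
  $h(u):=d(u,U)$. We shall choose integers $a_u\in[h(u)/3,h(u)/2]$ and
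  $b_u\in[h(u)/2,2h(u)/3]$ such that the sets
  \[
    S_1(u):=\{r(u)+j\colon j\in\{a_u,a_u+1,b_u,b_u+1\}\}\,,\qquad
    S_2(u):=d(u)-S_1(u)
  \]
  satisfy, for $s\in\{1,2\}$,
  \begin{equation}\label{eq:reserved}
    S_s(u)\subseteq R_s\qquad\text{and}\qquad
    S_s(u)\cap S_s(z)=\emptyset\quad\text{for all }z\in N(u)\cap U\,.
  \end{equation}
  Put $J_1(u):=[r(u),r(u)+h(u)]$ and $J_2(u):=\{d(u)-x\colon x\in J_1(u)\}$. For
  any choice of $a_u,b_u$ we have $S_s(u)\subseteq J_s(u)\subseteq[0,d(u)]$. By
  Lemma~\ref{lem:realise}\eqref{R:near}, every point of $J_s(u)$ is within
  $4\eta d(u)$ of $\mu_s(u)$.

  Treat the vertices of~$U$ one at a time. Let~$u$ be the current vertex, and
  put $d:=d(u)$. Consider a \emph{period} $[jm^2,(j+1)m^2)$, where
  $j\in\mathbb Z$. One of its first~$m$ integers, say~$x$, satisfies
  $d-x\equiv1\pmod m$. Call $P:=\{x,x+1\}$ the \emph{candidate} of the period.
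  Then $P\subseteq R_1$ and $d-P\subseteq R_2$, and distinct candidates are
  disjoint. By~\eqref{P:U}, each of the intervals
  \begin{equation}\label{eq:intervals}
    \Bigl[r(u)+\frac{h(u)}3,\,r(u)+\frac{h(u)}2\Bigr]\qquad\text{and}\qquad
    \Bigl[r(u)+\frac{h(u)}2,\,r(u)+\frac{2h(u)}3\Bigr]
  \end{equation}
  has length at least $\eta d/12$, and so contains at least $\eta d/(13m^2)$
  candidates.

  A previously treated neighbour $z\in U$ \emph{blocks} such a candidate~$P$ in
  colour~$1$ if $S_1(z)$ meets~$P$, and in colour~$2$ if $S_2(z)$ meets $d-P$.
  Suppose that~$z$ blocks a candidate in colour~$s$. Then there is
  $y\in J_s(u)\cap J_s(z)$, and
  \[
    d(z)\ge y\ge\mu_s(u)-4\eta d\ge\Bigl(\frac\theta2-4\eta\Bigr)d
      \ge\frac{\theta d}4\,.
  \]
  Consequently,
  \[
    |\mu_s(z)-\mu_s(u)|\le4\eta\bigl(d(z)+d\bigr)
      \le\frac{20\eta\,d(z)}\theta\,.
  \]
  Since $\mu_s(u)=p_id$ for some $i\in[K]$, property~\eqref{P:rivals} shows that
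  there are at most $82\eta^2d/\theta$ such vertices~$z$. Each blocks at most
  four candidates in colour~$s$. The total number of blocked candidates is thus
  at most
  \[
    \frac{656\,\eta^2d}\theta=\frac{656}{10^4}\cdot\frac{\eta d}{m^2}
      <\frac{\eta d}{13m^2}\,.
  \]
  So each interval in~\eqref{eq:intervals} contains an unblocked candidate.
  Choose $a_u,b_u$ so that $S_1(u)$ is the union of two unblocked candidates,
  one from each interval. Once all of~$U$ has been treated,
  \eqref{eq:reserved} holds.

  Apply Lemma~\ref{lem:windows} to $G[U]$ with these integers. Colour the
  resulting subgraph red and the other edges of $G[U]$ blue. The degree of~$v$
  in colour~$s$ is now $t_s(v)$ if $v\in W$, and belongs to $S_s(v)$ if
  $v\in U$. Consider an edge of colour~$s$. If both its ends lie in~$W$, their
  degrees in this colour differ by Lemma~\ref{lem:realise}\eqref{R:safe}. If
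  both lie in~$U$, they differ by~\eqref{eq:reserved}. Otherwise, exactly one of
  the two degrees lies in~$R_s$, by \eqref{T:near} and~\eqref{eq:reserved}.
  Hence the colouring is locally irregular, and $\lir(G)\le2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
  With probability tending to~$1$, all degrees of $G(n,p)$ are within
  $2\sqrt{n\log n}$ of~$pn$, and all its cliques and independent sets have
  $O(\log n)$ vertices. Then Theorem~\ref{thm:main} applies with $\eps=1/2$.
  Moreover, some degree is shared by $\Omega(\sqrt{n/\log n})$ vertices. Two of
  these are adjacent, so one colour does not suffice.
\end{proof}

\end{document}
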